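\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assume}[thm]{Assumptions}
\let\leq=\leqslant \let\geq=\geqslant \let\eps=\varepsilon
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\def\E{\operatorname{\mathbb{E}}}
\def\Prob{\operatorname{Prob}}
\def\trans{^{\mathsf T}}
\def\avec{\boldsymbol{a}}\def\bvec{\boldsymbol{b}}\def\dvec{\boldsymbol{d}}
\def\evec{\boldsymbol{e}}\def\fvec{\boldsymbol{f}}\def\xvec{\boldsymbol{x}}
\def\yvec{\boldsymbol{y}}\def\D{\boldsymbol{D}}\def\Y{\boldsymbol{Y}}
\def\deltavec{\boldsymbol{\delta}}\def\thetavec{\boldsymbol{\theta}}
\def\chivec{\boldsymbol{\chi}}
\def\calS{\mathcal{S}}\def\calP{\mathcal{P}}\def\calR{\mathcal{R}}
\def\calL{\mathcal{L}}\def\calN{\mathcal{N}}\def\calD{\mathcal{D}}

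\begin{document}

\title{Asymptotic enumeration of graph factors\\ under an edge-connectivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaev and McKay expanded the number of subgraphs of $G$ with a given degree
sequence in cumulants, assuming that $G$ is dense, has a large Cheeger
constant and is far from bipartite. We prove their expansion, with an error
smaller than every power of the number of vertices, under conditions that
require neither density nor a large Cheeger constant. If $G$ is spectrally far
from bipartite, it is enough that every edge cut has polylogarithmic variance
in the associated model with independent edges. If $G$ is dense and the edge
variances are comparable, no spectral condition is needed: it is enough that
$G$ cannot be made disconnected or bipartite by deleting edges of
polylogarithmic total variance. We also treat bipartite graphs. The proof uses
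the half-plane property and a continuity argument in place of estimates of the
Fourier integral.
\end{abstract}

\section{Introduction}\label{s:intro}

For a simple graph $G$ on $[n]=\{1,\ldots,n\}$ and an integer vector
$\dvec=(d_1,\ldots,d_n)$, let $N(G,\dvec)$ count the \textit{$\dvec$-factors}
of~$G$, which are the spanning subgraphs with degree sequence~$\dvec$.

Most of the literature concerns $G=K_n$. McKay and Wormald treated nearly
regular dense sequences~\cite{MW90} and sparse sequences~\cite{MW91},
Barvinok and Hartigan~\cite{BH} allowed dense sequences to be far from
regular, and Liebenau and Wormald~\cite{LW} closed the gap between the sparse
and dense ranges for nearly regular sequences.

The closest work to ours is that of Isaev and McKay~\cite[Theorem~1.2]{IM},
who found $N(G,\dvec)$ with relative error $O(n^{-p})$ for every fixed~$p$.
Write $\varLambda=\lambda(1-\lambda)$, where $\lambda$ is the fraction of the
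edges of $G$ used by a factor. They assume that $\varLambda n\geq n^{\Omega(1)}$,
that the parameters $\beta_j$ defined below lie in an interval of bounded
length, that the Cheeger constant is at least $\varLambda^{-1}\log^2n$, and that
the least eigenvalue of the signless Laplacian is~$\Omega(n)$. The last
condition forces minimum degree~$\Omega(n)$.

Similar conditions occur in related problems. The enumerations of orientations
in~\cite{IIM,IMZ} need a Cheeger constant proportional to the maximum degree.
Anwar's expansion of the permanent of a dense regular matrix~\cite{Anwar} needs
a gap in the singular values. Adler and Haber~\cite{AH} studied the number of
regular factors when $G$ is a random regular graph of fixed degree.

We show that the Cheeger constant can be replaced by edge-connectivity. The
graph $G$ may then have polylogarithmic degrees and nearly linear diameter, and
neither its degrees nor the $\beta_j$ need be comparable. The result is also
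stronger for dense graphs. The assumptions of~\cite{IM} require
$\Omega(\varLambda^{-1}n\log^2n)$ edges across each balanced cut, and
$\Omega(n^2)$ deletions to make $G$ bipartite. We replace both numbers by
$\varLambda^{-1}\log^{O(1)}n$.

\subsection{Statement of the main results}\label{s:results}

Give each edge $e=jk$ of $G$ a probability $\lambda_e\in(0,1)$. Put
$\varLambda_e:=\lambda_e(1-\lambda_e)$ and $\bvec_e:=\evec_j+\evec_k$, where
$\evec_1,\ldots,\evec_n$ is the standard basis. The \textit{variance} of a set
of edges is the sum of $\varLambda_e$ over the set. Let $\xi_e$ be independent
Bernoulli variables with means $\lambda_e$, and define
\[
 \D:=\sum_e\xi_e\bvec_e,\qquad \deltavec:=\E\D-\dvec,\qquad
 Q:=\sum_e\varLambda_e\bvec_e\bvec_e\trans .
\]
So $\D$ is the degree sequence of a random subgraph and $Q$ is its covariance
matrix. In the case
$\lambda_{jk}=e^{\beta_j+\beta_k}/(1+e^{\beta_j+\beta_k})$, all
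$\dvec$-factors are equally likely, and
\begin{equation}\label{count}
 N(G,\dvec)=\frac{\prod_{jk\in G}(1+e^{\beta_j+\beta_k})}{e^{\sum_jd_j\beta_j}}\,
 \Prob(\D=\dvec).
\end{equation}
We will estimate this probability for general $\lambda_e$.

Let $w$ be the least variance of an edge cut of~$G$. For nonsingular $Q$, define
\[
 \eps:=\max\Bigl\{\max_j\,(Q^{-1})_{jj},\ \norm{Q^{-1}\deltavec}_\infty\Bigr\},
 \qquad
 \varGamma:=\max\Bigl\{1,\ \max_u\sum_e\varLambda_e\abs{(Q^{-1}\bvec_e)_u}\Bigr\}.
\]
The sum in $\varGamma$ is the signless analogue of the average length of a unit
electrical flow. Theorem~\ref{paramthm} will bound $\eps$ and $\varGamma$ in
simpler terms.

\begin{assume}\label{mainassume}
The vector $\dvec\in\mathbb Z^n$ has even sum, $Q$ is nonsingular, and $K$ is an
integer, larger than a suitable absolute constant, such that
\[
 \text{\upshape(a) } \log n\leq K \text{ and } \varGamma\leq K;\qquad
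 \text{\upshape(b) } w\geq K^{60};\qquad
 \text{\upshape(c) } \eps\leq K^{-60}.
\]
\end{assume}

Unless we say otherwise, implicit constants are absolute, and $C$ is an
absolute constant whose value can change between occurrences.

Define $c_\ell(\lambda)$ by
$\log(1+\lambda(e^{ix}-1))=\sum_{\ell\geq1}c_\ell(\lambda)x^\ell$, and let
$R_\ell(\thetavec):=\sum_ec_\ell(\lambda_e)(\bvec_e\trans\thetavec)^\ell$.
Let $\Y$ be a centred Gaussian vector with covariance matrix~$Q^{-1}$. Put
$W_1:=i\deltavec\trans\Y+R_3(\Y)$ and $W_j:=R_{j+2}(\Y)$ for $j\geq2$. With
$\kappa$ denoting the joint cumulant, define
\[
 T_k:=\sum_{r=1}^{2k}\frac1{r!}
 \sum_{\substack{j_1+\cdots+j_r=2k\\ j_1,\ldots,j_r\geq1}}
 \kappa(W_{j_1},\ldots,W_{j_r}).
\]
These are the cumulants used in~\cite{IM}, grouped by order.

\begin{thm}\label{mainthm}
Under Assumptions~\ref{mainassume},
\begin{equation}\label{mainformula}
 \Prob(\D=\dvec)=\frac{2}{(2\pi)^{n/2}\abs Q^{1/2}}
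 \exp\biggl(\,\sum_{k=1}^KT_k+O(e^{-K})\biggr).
\end{equation}
Moreover, $\abs{T_k}\leq n(1+\norm\deltavec_\infty)(Ck\varGamma^2\eps)^k$ for
every $k\geq1$.
\end{thm}

The bound on $T_k$ lets us stop the sum after any $r<K$ terms, at the cost of an
extra error $O\bigl(n(1+\norm\deltavec_\infty)(Cr\varGamma^2\eps)^{r+1}\bigr)$.

Let $s_j:=Q_{jj}$ and $S:=\operatorname{diag}(s_1,\ldots,s_n)$. Let $w^*$ be the
least variance of a set of edges whose deletion leaves $G$ disconnected or
bipartite. The next theorem is proved in Appendix~\ref{s:app}.

\begin{thm}\label{paramthm}
Suppose that $Q$ is nonsingular and $w\geq1$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] Every entry of $Q^{-1}$ has absolute value at most $\varGamma/w^*$.
\item[(b)] Suppose $Q-\gamma S$ is positive semidefinite, where $\gamma>0$, and
put $\varGamma_0:=(1+\log n)/\gamma$. Then $\varGamma\leq\varGamma_0$ and
$\eps\leq\max\{1/(\gamma w),\ \varGamma_0\max_j\abs{\delta_j}/s_j\}$.
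\item[(c)] If $G$ has minimum degree at least $\tau n$ and
$\max_e\varLambda_e\leq C_0\min_e\varLambda_e$, then
$\varGamma=O(\tau^{-1}\log n)$, where the implicit constant depends on~$C_0$.
\end{itemize}
\end{thm}

Combining the two theorems gives the following. Here $\gamma$ and $\tau$ can
depend on~$n$.

\begin{cor}\label{maincor}
Suppose $\deltavec=\boldsymbol0$, the sum of $\dvec$ is even, and $n\to\infty$.
Then \eqref{mainformula} holds, with $K/\log n\to\infty$, in each of these cases.
\begin{itemize}[noitemsep,topsep=2pt]
\item[(a)] $Q-\gamma S$ is positive semidefinite,
$w\geq(2\gamma^{-1}\log n)^{61}$, and $K=\lfloor(\gamma w)^{1/60}\rfloor$.
\item[(b)] $G$ has minimum degree at least $\tau n$, the $\varLambda_e$ have
bounded ratios, $w^*\geq(\tau^{-1}\log n)^{62}$, and
$K=\lfloor(w^*)^{1/61}\rfloor$.
\end{itemize}
\end{cor}

For example, let $G$ be $\varDelta$-regular and $\varDelta$-edge-connected, with
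least adjacency eigenvalue at least $-(1-\gamma)\varDelta$ for a fixed
$\gamma>0$. Taking $\lambda_e=d/\varDelta$, part~(a) counts its $d$-regular
factors whenever $dn$ is even and $\min\{d,\varDelta-d\}\geq\log^{62}n$. This
applies with $\gamma=\frac14$ to powers of cycles, whose Cheeger constant is only
$O(\varDelta^2/n)$.

Theorem~\ref{mainthm} contains \cite[Theorem~1.2]{IM}. The assumptions there
give $\varLambda n=\Omega(n^\sigma)$ for a fixed $\sigma>0$, and
$\varLambda_e=\Theta(\varLambda)$ by \cite[Lemma~4.1]{IM}. Hence
$\gamma=\Omega(1)$ and $\abs{\delta_j}/s_j=O(n^{-\sigma})$. Also
$w=\Omega(n^\sigma)$, by the minimum degree for cuts with a small side and by the
Cheeger condition for the others. We can therefore take
$K=\lfloor n^{\sigma/61}\rfloor$, which makes the error $O(\exp(-n^{\sigma/61}))$.
The exponent in~\cite{IM} consists of the first few $T_k$ and finitely many
cumulants that are $O(n^{-p})$ by \cite[Theorem~2.4]{IM}.

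Bipartite graphs, for which $Q$ is singular, are covered in
Section~\ref{s:bip}.

Some condition on cuts is necessary, since for a graph with two components that
both satisfy (a)--(c) the factor $2$ becomes $4$ or~$0$. Heuristically, a cut $X$
contributes a relative term $\pm\prod_{e\in X}(1-2\lambda_e)$, so we expect that
precision $O(n^{-p})$ needs $w=\Omega(\log n)$ in general. We reach this
threshold only up to the power of the logarithm, and the exponent $60$ has not
been optimised. Our results have two other limitations. Since $s_j\geq w$,
factors of bounded degree are not covered. And although Corollary~\ref{maincor}
removes the hypothesis on $\varGamma$ for two large classes, we do not remove it
for all graphs.

\subsection{Outline of the method}

We add independent symmetric noise of variance $2m$ to each degree and decrease
$m$ from a huge value, where everything is explicit, to nearly zero. Let $z_v$ be
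the operator that shifts the degree of $v$ by one. In the language of the Fourier
integral, we must show that only the points $z_1=\cdots=z_n=\pm1$ matter.

Suppose that the probabilities of neighbouring degree sequences are known to be
roughly equal. The half-plane property then shows that each $z_v$ behaves like a
sign~$\pm1$, to exponential precision. The cut condition forces these signs to
agree (Section~\ref{s:signs}). An exact linear identity turns this into a better
estimate for the ratios of neighbouring probabilities, which allows $m$ to be
decreased (Section~\ref{s:cont}). Finally, the same identity is satisfied by the
formal Gaussian expansion, and it determines its solution almost uniquely
(Section~\ref{s:proof}).

Several ingredients are known. The half-plane property of degree generating
functions goes back to Heilmann and Lieb~\cite{HL}; see~\cite{COSW,Wagner}, and
see~\cite{LPRS} for its use in local limit theorems. Lemma~\ref{lipschitz} uses
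the random pairings of McQuillan~\cite{McQ} and is close to a coupling of Chen
and Gu~\cite{CG}. Self-improving estimates for ratios were used in~\cite{LW}. The
continuity argument and the use of Dyson--Schwinger identities follow patterns
from random matrix theory~\cite{EY,Guionnet}. Lemma~\ref{merge} is a version of
the standard decomposition into expanders~\cite{KVV}, and
Theorem~\ref{paramthm}(b) parallels a bound for electrical flows~\cite{KM}.

\section{A smoothed model}\label{s:model}

Assumptions~\ref{mainassume} are in force until Section~\ref{s:bip}. They imply
$n\geq4w\geq K^{60}$ and $\norm\deltavec_\infty\leq\norm Q_\infty\eps\leq n$.

For each edge with $\lambda_e>\frac12$, replace $\xi_e,\lambda_e,\bvec_e,\dvec$
by $1-\xi_e,\,1-\lambda_e,\,-\bvec_e,\,\dvec-\bvec_e$. This complementation
changes nothing in Theorem~\ref{mainthm}. From now on
$\bvec_e=\pm(\evec_j+\evec_k)$ and $\varLambda_e\leq\lambda_e\leq2\varLambda_e$.

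For $m\geq0$ define
\[
 Q_m:=Q+2mI,\qquad g_{ue}:=\varLambda_e(Q_m^{-1}\bvec_e)_u,\qquad
 \eps_m:=\min\Bigl\{2\eps,\frac{1+\norm\deltavec_\infty}{2m}\Bigr\}.
\]
Diagonal dominance gives $\norm{2mQ_m^{-1}}_\infty\leq1$. Since
$Q_m^{-1}=(I-2mQ_m^{-1})Q^{-1}$ and $Q^{-1}-Q_m^{-1}$ is positive semidefinite,
\begin{equation}\label{norms}
 \abs{(Q_m^{-1})_{uv}}\leq\eps_m,\qquad
 \norm{Q_m^{-1}\deltavec}_\infty\leq\eps_m,\qquad
 \sum_e\abs{g_{ue}}\leq2\varGamma .
\end{equation}

A \textit{state} is a pair $\omega=(B,\avec)$ with $B\subseteq E(G)$ and
$\avec\in\mathbb Z^n$. If $B\subseteq B'$, the \textit{distance} from $(B,\avec)$
to $(B',\avec')$ is $\sum_{e\in B'\setminus B}\lambda_e+\norm{\avec'-\avec}_1$.
The \textit{size} of a state is its distance from $(\emptyset,\dvec)$. Put
$f_e:=1-\lambda_e+\lambda_ez^{\bvec_e}$ and, for $m>0$,
\begin{equation}\label{Fdef}
 F(B,\avec):=[z^{\avec}]\,\exp\Bigl(m\sum_v(z_v+z_v^{-1}-2)\Bigr)\prod_{e\notin B}f_e .
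\end{equation}
This is the probability that $\sum_{e\notin B}\xi_e\bvec_e$ equals $\avec$ after
each coordinate is perturbed by the difference of two independent Poisson
variables of mean~$m$. In particular $F>0$.

We let $z_v$ and $f_e^{-1}$ act on functions of states by
\[
 z_v\varPhi(B,\avec):=\varPhi(B,\avec-\evec_v),\qquad
 f_e^{-1}\varPhi(B,\avec):=\varPhi(B\cup\{e\},\avec)\quad(e\notin B).
\]
Call $\varPhi$ \textit{consistent} if $f_ef_e^{-1}\varPhi=\varPhi$ at every state
with $e\notin B$, for every~$e$. For any Laurent polynomial $P$, the function $PF$
is consistent. We write $\norm P_1$ for the sum of the absolute values of the
coefficients of $P$, and $\deg P$ for the largest $1$-norm of an exponent. Define
\[
 y_v:=z_v-1,\qquad \zeta_e:=(z^{\bvec_e}-1)f_e^{-1},\qquad \varPsi_v:=(1+z_v)F .
\]
Multiply the generating function in~\eqref{Fdef} by $P$, apply $z_v\partial_v$,
where $\partial_v=\partial/\partial z_v$, and take the coefficient
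of~$z^{\avec}$. As $\lambda_ez^{\bvec_e}/f_e=\lambda_e+\varLambda_e\zeta_e$, we
find that at each state $\omega=(B,\avec)$,
\begin{equation}\label{ward}
 \Bigl(z_v(\partial_vP)+P\Bigl(\,\sum_{e\notin B}\varLambda_e(\bvec_e)_v\,\zeta_e
 +m(z_v-z_v^{-1})+\delta_v(\omega)\Bigr)\Bigr)F=0,
\end{equation}
where $\deltavec(\omega):=\sum_{e\notin B}\lambda_e\bvec_e-\avec$.

In the next two proofs we undo the complementation and represent the noise by
\textit{half-edges}, which have only one end. Attach to each vertex $N$
half-edges that are present with odds $m/N$ and $N$ that are present with odds
$N/m$, and subtract $N$ from its degree. As $N\to\infty$, the resulting
probabilities converge to~$F$.

\begin{lemma}\label{lipschitz}
At every state and for every $v$,
$\bigl|m\frac{\partial}{\partial m}\log(z_vF/F)\bigr|\leq1$.
\end{lemma}
\begin{proof}
It suffices to prove this for finite $N$, since the integrated inequality passes
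to the limit. For a subgraph $H$, let $X(H)$ be its number of half-edges of the
first kind minus its number of the second kind. The derivative in question is
$\E\bigl(X(H')-X(H)\bigr)$, where $H$ and $H'$ are independent random subgraphs
conditioned on degree sequences $\avec$ and $\avec-\evec_v$.

Colour $H\setminus H'$ red and $H'\setminus H$ blue. Each vertex meets equally
many red and blue ends, except that $v$ has one extra red end. At each vertex
choose a uniformly random maximum matching between the red and blue ends. This
splits the coloured edges into alternating trails. One trail starts at the
unmatched end and contains exactly one half-edge. Interchanging the colours on
all the other trails preserves both degree sequences, the product of the
probabilities of $H$ and $H'$, and the number of choices of matchings. So the
other trails contribute zero to the expectation, while the special trail
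contributes at most $1$ in absolute value.
\end{proof}

\begin{lemma}\label{smooth}
Let $\rho\geq C$ and $J\geq1$ be integers. Suppose that
$\abs{\log(z_v\varPsi_v/\varPsi_v)}\leq1/(4\rho)$ at the states
$(B,\avec-k\evec_v)$ for $0\leq k\leq2\rho$. Then, at $(B,\avec)$,
\[
 \abs{(z_v^2-1)^J\varPsi_v}\leq\bigl(C\sqrt J/\rho\bigr)^J\,\varPsi_v .
\]
\end{lemma}
\begin{proof}
The factor $1+z_v$ amounts to one more half-edge. Take $N$ finite and large. The
generating polynomial of the degrees is a product of factors
$1-\lambda+\lambda z_jz_k$ and $1-\lambda+\lambda z_j$, so it has no zero in which
all variables have positive real part. This property survives differentiation
and setting a variable to zero, unless the polynomial vanishes identically, by
the theorems of Gauss--Lucas and Hurwitz. So on fixing all degrees other than
that of $v$ we obtain a real polynomial $p(z)$ with no zeros in
$\operatorname{Re}z>0$.

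By factorising $p$, we see that either $p(-z)=\pm p(z)$ identically or
$\abs{p(z)}>\abs{p(-z)}$ throughout $\operatorname{Re}z>0$. In both cases each of
$p(z)\pm p(-z)$ is zero or has only purely imaginary zeros. Therefore the
finite-$N$ version $q_k$ of $\varPsi_v(B,\avec-2k\evec_v)$ is proportional to the
distribution of a translated sum of independent Bernoulli variables. The same is
true of $q_kx^k$ for $x>0$.

For large $N$ we have $\abs{\log(q_{k+1}/q_k)}\leq1/\rho$ when $0\leq k<\rho$. Take
$x=q_0/q_1$ and let $r_k$ be the probability distribution proportional to
$q_kx^k$, with variance $V$ and characteristic function~$\varphi$. Since
$r_0=r_1$, log-concavity shows that $r_0$ is the largest probability. Also
$r_k\geq e^{-2}r_0$ for $0\leq k\leq\rho$, so $r_0=O(1/\rho)$. Chebyshev's
inequality gives $r_0=\Omega(1/(1+\sqrt V))$. Hence $V=\Omega(\rho^2)$ and
$r_0=\Omega(V^{-1/2})$.

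A sum of Bernoulli variables has $\abs{\varphi(t)}\leq e^{-Vt^2/5}$ for
$\abs t\leq\pi$. Writing $\Delta$ for the forward difference, we conclude that
\[
 \frac{\abs{\Delta^Jq(0)}}{q_0}
 =\frac1{2\pi r_0}\biggl|\int_{-\pi}^\pi\varphi(t)\Bigl(\frac{e^{-it}}x-1\Bigr)^{\!J}dt\biggr|
 \leq C\sqrt V\!\int_{\mathbb R}e^{-Vt^2/5}\Bigl(\abs t+\frac2\rho\Bigr)^{\!J}dt
 \leq\Bigl(\frac{C\sqrt J}\rho\Bigr)^{\!J}.
\]
Now let $N\to\infty$.
\end{proof}

\begin{lemma}\label{markov}
Let $J\geq2$ and $R\geq2J^2$. If $g:\{0,\ldots,R\}\to\mathbb R$ has
$\abs{\Delta^Jg}\leq\eta$ wherever this is defined, then
$\abs{g(1)-g(0)}\leq4J^2R^{-1}\max\abs g+2R^J\eta$.
\end{lemma}
\begin{proof}
Let $p$ be the polynomial of degree less than $J$ that agrees with $g$ at
$0,\ldots,J-1$. Newton's formula gives $\abs{g(k)-p(k)}\leq\binom kJ\eta\leq R^J\eta$.
Let $M$ be the maximum of $\abs p$ on the real interval $[0,R]$. Markov's
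inequality~\cite{BE} says that $\abs{p'}\leq2J^2M/R$ there. Rounding to the
nearest integer gives $M\leq\max\abs g+R^J\eta+\frac12M$. The lemma follows, since
$\abs{g(1)-g(0)}=\abs{p(1)-p(0)}\leq2J^2M/R$.
\end{proof}

\begin{lemma}\label{typical}
Let $\varPhi$ be consistent, with $\abs\varPhi\leq M$ at all states within
distance $3K^{12}$ of $\omega=(B,\avec)$. Then the edges $e\notin B$ with
$\abs{\zeta_e\varPhi(\omega)}>10K^{-4}M$ have total variance less than~$K^8$.
\end{lemma}
\begin{proof}
If not, choose such edges $e_1,e_2,\ldots$ with total variance in $[K^8,K^8+1]$.
Reveal the variables $\xi_{e_i}$ in order, at each step adding $e_i$ to $B$ and
subtracting $\xi_{e_i}\bvec_{e_i}$ from~$\avec$. Stop if $K^{12}$ of them have
been found to equal~$1$. Let $\omega_i$ be the state after step $i$, unchanged
after stopping, and let $A_i$ be the event that step $i$ is performed. Then
$\Prob(A_i)\geq1-3K^{-4}$, because $\sum_i\lambda_{e_i}\leq3K^8$.

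By consistency, $\varPhi(\omega_i)$ is a martingale with increments
$\boldsymbol1_{A_i}(\xi_{e_i}-\lambda_{e_i})\zeta_{e_i}\varPhi(\omega_{i-1})$. So
\[
 \sum_i\varLambda_{e_i}\E\bigl(\boldsymbol1_{A_i}\zeta_{e_i}\varPhi(\omega_{i-1})\bigr)^2\leq M^2 .
\]
Consistency also gives $\E\zeta_{e_i}\varPhi(\omega_{i-1})=\zeta_{e_i}\varPhi(\omega)$.
The complement of $A_i$ contributes at most $6K^{-4}M$ to this expectation. Hence
the sum above is at least $K^8(4K^{-4}M)^2$, a contradiction.
\end{proof}

\section{Ratios of neighbouring probabilities}\label{s:ratios}

Put $\nu:=K^{-16}$, $\ell_0:=K^{16}$, $J:=K^2$ and $R:=K^{10}$. Let $\calR(m,L)$ be
the statement that
\[
 \abs{\log(z_u\varPsi_v/\varPsi_v)}\leq\nu
 \quad\text{for all $u,v\in[n]$, at every state of size at most $L$.}
\]
We will prove it for a wide range of $m$, but first we examine its consequences.

Suppose that $\calR(m,L)$ holds with $L\leq K^{34}$, and fix a state $\omega_0$ of
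size at most $L-2\ell_0$. Let $\calS_\ell$ be the set of states within distance
$\ell$ of $\omega_0$, and let $\norm\varPhi_\ell$ be the maximum of $\abs\varPhi$
on~$\calS_\ell$. Multiply $F$ by a constant so that $\norm F_{\ell_0}=1$. We call
this the \textit{local setting at}~$\omega_0$.

A unit shift changes $\log\varPsi_v$ by at most $\nu$. By consistency, adding $e$
to $B$ changes it by $O(\nu\lambda_e)$. Also
$(1+z_u)\varPsi_v=(1+z_v)\varPsi_u$, so $\varPsi_u$ and $\varPsi_v$ are comparable.
As $\nu\ell_0=1$ and $F\leq\varPsi_v$, it follows that $\varPsi_v=\Theta(1)$ on
$\calS_{\ell_0}$ for all~$v$. From the identity
\begin{equation}\label{split}
 (z_u-1)(z_v+1)=(z_uz_v-1)+(z_u-z_v)
\end{equation}
and the same identity with $u$ and $v$ interchanged, we get
\begin{equation}\label{first}
 \norm{(z_uz_v-1)F}_{\ell_0}+\norm{(z_u-z_v)F}_{\ell_0}=O(\nu).
\end{equation}
Since $(z_v^2-1)^JF=y_v(z_v^2-1)^{J-1}\varPsi_v$, Lemma~\ref{smooth} with
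$\rho=K^{12}$ gives
\begin{equation}\label{band}
 \norm{(z_v^2-1)^JF}_{\ell_0}\leq C(CK^{-11})^{J-1}\leq\tfrac12(2R)^{-J}.
\end{equation}

\subsection{Agreement of the signs}\label{s:signs}

The next theorem says that the operators in~\eqref{first} can be applied
repeatedly, with a gain each time. It is the only place where the condition on
cuts is used in an essential way.

\begin{thm}\label{coherence}
In the local setting, let $\varPhi=PF$, where $\norm P_1\leq1$ and
$\deg P+\ell\leq\frac12\ell_0$. Then, for all $u,v\in[n]$,
\[
 \norm{(z_uz_v-1)\varPhi}_{\ell-3R}+\norm{(z_u-z_v)\varPhi}_{\ell-3R}
 =O\bigl(K^{-4}\norm\varPhi_\ell+e^{-K^2/2}\bigr).
\]
\end{thm}
\begin{proof}
Let $\calP_0$ be the partition of $[n]$ into singletons. Obtain $\calP_{i+1}$ from
$\calP_i$ by Lemma~\ref{merge} until only one part is left. This takes at most
$4K$ rounds. Put
\[
 p_{uv}:=\tfrac12(1-z_uz_v),\qquad \ell_i:=\ell_0-5iK^{14},\qquad \eta_i:=K^{3i}J2^{-J},
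\]
and note that $\norm{p_{uv}}_1=1$. We prove by induction that
\begin{equation}\label{induct}
 \norm{p_{uv}^JF}_{\ell_i}\leq\eta_i\quad
 \text{whenever $u,v$ lie in the same part of $\calP_i$,}
\end{equation}
where $u=v$ is allowed. For $i=0$ this follows from~\eqref{band}.

Assume \eqref{induct}. Let $\varPhi=PF$ with $\norm P_1\leq1$ and
$\deg P+\ell\leq\ell_i$, and put $E:=K^{-4}\norm\varPhi_\ell+\eta_i$.
Lemma~\ref{markov} and~\eqref{band} give, for every $v$,
\begin{equation}\label{square}
 \norm{(z_v^2-1)\varPhi}_{\ell-2R}\leq4K^{-6}\norm\varPhi_\ell+2^{-J}\leq4E/J .
\end{equation}
Hence $\norm{(z_u^2z_v^2-1)\varPhi}_{\ell-2R-2}\leq8E/J$ for all $u,v$. We have
\[
 p_{uv}=p_{uv}^J+\tfrac14(1-z_u^2z_v^2)\sum_{j=0}^{J-2}p_{uv}^j,\qquad
 z_u-z_v=z_u^{-1}\bigl((z_u^2-1)-(z_uz_v-1)\bigr).
\]
So, when $u,v$ lie in the same part of $\calP_i$,
\begin{equation}\label{samepart}
 \norm{(z_uz_v-1)\varPhi}_{\ell-3R}+\norm{(z_u-z_v)\varPhi}_{\ell-3R}=O(E).
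\end{equation}
For the final partition this is the theorem, because $i\leq4K$ implies
$\ell_i\geq\frac12\ell_0$ and $\eta_i\leq e^{-K^2/2}$.

It remains to pass from $i$ to $i+1$. Fix $\omega=(B,\avec)\in\calS_{\ell-4K^{12}}$
and define $\phi(x):=z_x\varPhi(\omega)$ for $x\in[n]$. By~\eqref{samepart}, $\phi$
varies by $O(E)$ on each part of~$\calP_i$. Fix a part and a vertex $u$ in it, and
let $e=xx'\notin B$ be an edge with $x$ in that part. We use the identities
\begin{align*}
 z_{x'}-z_u&=(z_xz_{x'}-1)z_u-(z_xz_u-1)z_{x'},\\
 z^{\bvec_e}-z^{-\bvec_e}&=z^{-\bvec_e}(z^{2\bvec_e}-1),\\
 z^{\bvec_e}-1&=(1-2\lambda_e)\zeta_e+\lambda_e(z^{2\bvec_e}-1)f_e^{-1}.
\end{align*}
Together with \eqref{square} and~\eqref{samepart}, they show that
\[
 \abs{\phi(x')-\phi(u)}\leq\abs{\zeta_ez_u\varPhi(\omega)}+O(E).
\]
Apply Lemma~\ref{typical} to $z_u\varPhi$. We find that $\phi$ changes by $O(E)$
across every edge leaving the part, except for the edges of $B$ and other edges of
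total variance less than~$K^8$. The exceptions at each part have variance at most
$K^{34}+K^8\leq K^{35}$.

By Lemma~\ref{merge}, $\phi$ therefore varies by $O(K^2E)$ on each part
of~$\calP_{i+1}$. This holds for every $\omega\in\calS_{\ell-4K^{12}}$. Since
$z_uz_v-1=z_v(z_u-z_v)+(z_v^2-1)$, we obtain, for $u,v$ in the same part
of~$\calP_{i+1}$,
\[
 \norm{p_{uv}\varPhi}_{\ell-5K^{12}}=O(K^2E)\leq\tfrac12\norm\varPhi_\ell+O(K^2\eta_i).
\]
Use this with $\varPhi=p_{uv}^jF$ and $\ell=\ell_i-5jK^{12}$ for
$j=0,\ldots,J-1$. The result is
$\norm{p_{uv}^JF}_{\ell_{i+1}}\leq2^{-J}+O(K^2\eta_i)\leq\eta_{i+1}$.
\end{proof}

\subsection{Decreasing the noise}\label{s:cont}

Put $m_0:=e^{-6K}$ and $m_1:=e^{6K}$.

\begin{thm}\label{ratiothm}
The statement $\calR(m,K^{33})$ holds for all $m\in[m_0,m_1]$.
\end{thm}
\begin{proof}
By Fourier inversion, the noise at a vertex equals $k$ with probability
$(4\pi m)^{-1/2}\bigl(1+O((1+k^2)/m)\bigr)$ when $m\geq1$. For states of size at
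most $2K^{34}$, only values $k=O(n)$ are relevant. So at those states
\begin{equation}\label{start}
 F=(4\pi m_1)^{-n/2}\bigl(1+O(e^{-3K})\bigr)\qquad\text{when $m=m_1$,}
\end{equation}
and $\calR(m_1,K^{34})$ holds.

We claim that $\calR(m,L)$, where $L\leq K^{34}$, implies the same estimate with
$\frac12\nu$ in place of $\nu$ at states of size at most $L-2\ell_0$.
Lemma~\ref{lipschitz} shows that the derivative of $\log(z_u\varPsi_v/\varPsi_v)$
with respect to $\log m$ is at most $2$ in absolute value. So the claim gives
$\calR(m',L-2\ell_0)$ for all $m'\in[me^{-\nu/4},m]$. We reach $m_0$ in $O(K^{17})$
such steps, during which $L$ decreases by $O(K^{33})$. Thus the claim implies the
theorem.

To prove the claim, work in the local setting at a state $\omega_0$ of size at
most $L-2\ell_0$. We first show that
\begin{equation}\label{odd}
 \norm{y_vF}_{\ell_0/2}=O\bigl(\nu+(mn)^{-1}\bigr).
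\end{equation}
Let $X$ and $X'$ be the values of $F$ and $z_1F$ at a state in $\calS_{\ell_0/2}$,
so $X+X'=\Theta(1)$. By~\eqref{first}, $(z_v+z_v^{-1})F=2X'+O(\nu)$ and
$(z_v+z_v^{-1})z_1F=2X+O(\nu)$ there. Differentiating~\eqref{Fdef} in $m$ and using
Lemma~\ref{lipschitz}, we get
\[
 2mn\,\biggl|\frac{X'+O(\nu)}{X}-\frac{X+O(\nu)}{X'}\biggr|\leq1 .
\]
Multiplication by $XX'$ gives \eqref{odd} for $v=1$, and \eqref{first} extends it
to all~$v$.

Put $\chi_v:=\frac12(z_v^2-1)$. Take $P=1$ in~\eqref{ward} and multiply
by~$Q_m^{-1}$. At any state $\omega=(B,\avec)\in\calS_1$ this gives
\begin{equation}\label{boot}
\begin{split}
 \chi_uF={}&\sum_{e\notin B}g_{ue}(\bvec_e\trans\chivec-\zeta_e)F
 +2m\sum_v(Q_m^{-1})_{uv}\,z_v^{-1}\chi_vy_vF\\
 &+\sum_{e\in B}g_{ue}\,\bvec_e\trans\chivec\,F-(Q_m^{-1}\deltavec(\omega))_uF .
\end{split}
\end{equation}
The last two terms are $O(K^{34}\eps)$ by~\eqref{norms}. For the first term, note
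that
\begin{equation}\label{quad}
 z_jz_k-1=\chi_j+\chi_k-\tfrac12(z_j-z_k)^2,
\end{equation}
that $z^{-1}-1=-(z-1)+(z-1)^2/z$, and that
$\zeta_e=(z^{\bvec_e}-1)-\lambda_e(z^{\bvec_e}-1)^2f_e^{-1}$. So for $e=jk$, the
operator $\bvec_e\trans\chivec-\zeta_e$ is a sum of at most three terms with
bounded coefficients. Each is $(z_jz_k-1)^2$ or $(z_j-z_k)^2$, multiplied by a
monomial of bounded degree and possibly by~$f_e^{-1}$. By Theorem~\ref{coherence}
and~\eqref{first}, these terms applied to $F$ are $O(K^{-4}\nu)$. Hence the first
term of~\eqref{boot} is $O(\varGamma K^{-4}\nu)$.

In the second term, $2m\sum_v\abs{(Q_m^{-1})_{uv}}\leq\min\{1,4mn\eps\}$. By
Theorem~\ref{coherence} and~\eqref{odd}, that term is $O(K^{-4}\nu+\eps)$.

Altogether $\norm{\chi_uF}_1=O(K^{-3}\nu)$ for all~$u$. By~\eqref{quad}, the same
bound holds for $\norm{(z_uz_v-1)F}_1$. It also holds for $(z_u-z_v)F(\omega_0)$,
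because $z_u-z_v=z_v^{-1}(z_uz_v-1-2\chi_v)$. Now \eqref{split} gives
$y_u\varPsi_v(\omega_0)=O(K^{-3}\nu)$. Since $\varPsi_v(\omega_0)=\Theta(1)$, the
claim follows.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{s:proof}

\subsection{The formal series}\label{s:formal}

Substitute $z_v=e^{i\theta_v}$, and define
\[
 U_m(\thetavec):=\sum_e\bigl(\log f_e-i\lambda_e\bvec_e\trans\thetavec\bigr)
 +m\sum_v(z_v+z_v^{-1}-2)=-\tfrac12\thetavec\trans Q_m\thetavec+\cdots .
\]
Let $h$ be an indeterminate. For a power series $P$ in $y_1,\ldots,y_n$, consider
the formal integral
\[
 \mathcal I(P):=\int P\exp\bigl(h^{-1}U_m(\thetavec)+i\deltavec\trans\thetavec\bigr)\,d\thetavec .
\]
It is defined by replacing $\thetavec$ with $h^{1/2}\thetavec$, expanding
everything except the Gaussian factor in powers of $h^{1/2}$, and integrating each
term over~$\mathbb R^n$. Odd terms vanish, so
\[
 \mathcal I(1)=(2\pi h)^{n/2}\abs{Q_m}^{-1/2}\exp\Bigl(\sum_{k\geq1}T_k(m)h^k\Bigr).
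\]
This defines $T_k(m)$. The definition of cumulants gives $T_k(0)=T_k$, and
$T_k(m)\to0$ as $m\to\infty$ because $Q_m^{-1}=O(1/m)$.

For a multi-index $\alpha$, write
$\mathcal I(y^\alpha)/\mathcal I(1)=\sum_{j\geq0}\mu_j(\alpha)h^j$. Then
$\mu_j(\alpha)=0$ for $\abs\alpha>2j$. Also $\mu_0(0)=1$, and $\mu_j(0)=0$ for
$j\geq1$. We have $z_v+z_v^{-1}-2=\sum_{\ell\geq2}(-y_v)^\ell$, so differentiation
under the integral sign gives
\begin{equation}\label{deriv}
 \frac{dT_k(m)}{dm}=\sum_v\sum_{\ell\geq2}(-1)^\ell\mu_{k+1}(\ell\evec_v)\qquad(k\geq0),
\end{equation}
where we define $T_0(m):=-\frac n2\log2\pi-\frac12\log\abs{Q_m}$.

Integration by parts in $\theta_v$ gives the formal version of~\eqref{ward}. After
multiplication by $hQ_m^{-1}$ it reads
\begin{equation}\label{formalward}
 \mathcal I(y_uP)=-\mathcal I(N_uP)-h\,\mathcal I(D_uP),
\end{equation}
where
\begin{align*}
 N_u&:=\sum_eg_{ue}(\zeta_e-\bvec_e\trans\yvec)-m\sum_v(Q_m^{-1})_{uv}\,y_v^2z_v^{-1},\\
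 D_uP&:=(Q_m^{-1}\deltavec)_uP+\sum_v(Q_m^{-1})_{uv}(1+y_v)\,\partial_vP .
\end{align*}
For $e=jk$ we can write
\begin{equation}\label{zeta}
 \zeta_e=\pm\frac A{1+\lambda'A},\qquad A:=y_j+y_k+y_jy_k,
\end{equation}
where the sign is that of $\bvec_e$, and $\lambda'$ is $\lambda_e$ or $1-\lambda_e$
accordingly. So $N_u$ is a power series in $\yvec$ that starts in degree~$2$.
By~\eqref{norms}, its coefficients of degree $\ell$ have absolute values summing to
at most $5\cdot4^\ell\varGamma$.

Fix an integer $J_1$, and consider vectors $\mu=(\mu(\alpha))_{\abs\alpha<J_1}$
with the norm
\[
 \norm\mu:=\max_\alpha t^{-\abs\alpha}\abs{\mu(\alpha)},\qquad t:=\frac1{200\varGamma}.
\]
We regard $\mu$ as a linear functional on power series that ignores the terms of
degree at least~$J_1$. For each $\alpha\neq0$ fix some $u$ with $\alpha_u\geq1$, and
define
\[
 (\calN\mu)(\alpha):=-\mu(N_uy^{\alpha-\evec_u}),\qquad
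 (\calD\mu)(\alpha):=-\mu(D_uy^{\alpha-\evec_u}).
\]
Put $(\calN\mu)(0)=(\calD\mu)(0):=0$. Then
\begin{equation}\label{opbounds}
 \norm\calN\leq\sum_{\ell\geq2}5\cdot4^\ell\varGamma t^{\ell-1}<\tfrac12,\qquad
 t^{-\abs\alpha}\abs{(\calD\mu)(\alpha)}\leq2\abs\alpha\,\eps_mt^{-2}\norm\mu .
\end{equation}
We have $\calN\mu_0=0$. For $2\leq2j<J_1$, equation~\eqref{formalward} says that
\begin{equation}\label{recursion}
 \mu_j=(1-\calN)^{-1}\calD\mu_{j-1}.
\end{equation}
Since $\calD\mu_{j-1}$ is supported on $\abs\alpha\leq2j$, induction gives
$\norm{\mu_j}\leq(8j\eps_mt^{-2})^j$. As $J_1$ is arbitrary so far, this holds for
all~$j$. By~\eqref{deriv},
\begin{equation}\label{Tderiv}
 \abs{T_k'(m)}\leq2nt^2\bigl(8(k+1)\eps_mt^{-2}\bigr)^{k+1}\qquad(k\geq0).
\end{equation}
For $k\geq1$ we have
$\int_0^\infty\eps_m^{k+1}\,dm\leq(1+\norm\deltavec_\infty)(2\eps)^k$. Integrating
\eqref{Tderiv} therefore proves the bound on $T_k$ in Theorem~\ref{mainthm}.

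\subsection{Comparison with the true probabilities}\label{s:compare}

From now on $J_1:=2K+4$. To separate the two signs we use the polynomial
\[
 \varPi(z):=\tfrac12+\tfrac12z\sum_{j=0}^{J_1-1}4^{-j}\binom{2j}j(1-z^2)^j .
\]
The sum is a truncation of the series for $(z^2)^{-1/2}$. Thus $\varPi-\frac12$ is
odd and $\varPi(z)=1+O((z-1)^{J_1})$ near $z=1$. Comparing degrees, we get
$\varPi'(z)=c(1-z^2)^{J_1-1}$, where $0<c\leq J_1$. Integration from $-1$ gives
\[
 \varPi(z)=c(1+z)^{J_1}\int_0^1s^{J_1-1}(2-s-sz)^{J_1-1}\,ds .
\]
Both $\varPi$ and $\varPi/(1+z)^{J_1}$ have $1$-norm at most~$2^{J_1}$. Define
\[
 Z(m):=\varPi(z_1)F(\emptyset,\dvec),
\]
using the original scaling~\eqref{Fdef} of~$F$.

\begin{lemma}\label{compare}
For $m\in[m_0,m_1]$ we have $Z(m)>0$ and
\[
 \frac d{dm}\log Z(m)=\sum_{k=0}^KT_k'(m)+O(nK^{-2K}).
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{ratiothm} we can work in the local setting at
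$\omega_0=(\emptyset,\dvec)$. Let $P$ be a product of $k\leq J_1$ factors of the
forms $z_uz_v-1$ and $z_u-z_v$. Repeated use of Theorem~\ref{coherence} gives
\begin{equation}\label{products}
 \norm{PF}_{\ell_0/4}\leq(CK^{-4})^k,
\end{equation}
the terms $e^{-K^2/2}$ being negligible in comparison.

Write $\calL(P):=P\,\varPi(z_1)F(\omega_0)$. The definition of $\varPi$
and~\eqref{products} give
\begin{equation}\label{Lone}
 \calL(1)=\tfrac12\varPsi_1(\omega_0)+O(K^{-4})=\Theta(1).
\end{equation}
In particular $Z(m)>0$. Put $\eta:=(CK^{-4})^{J_1-1}$, with $C$ large. In the product
$y^\alpha\varPi(z_1)$ we can pair factors $y_v$ with factors $1+z_1$ and
apply~\eqref{split}. With \eqref{products} and the formula for $\varPi'$, this gives
\begin{equation}\label{high}
\begin{aligned}
 \norm{y^\alpha\varPi(z_1)F}_3&\leq\eta&&\quad(J_1\leq\abs\alpha\leq4J_1),\\
 \abs{y^\alpha z_1\varPi'(z_1)F(\omega_0)}&\leq\eta&&\quad(\abs\alpha<J_1).
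\end{aligned}
\end{equation}

Define $\mu(\alpha):=\calL(y^\alpha)/\calL(1)$ for $\abs\alpha<J_1$. For
$\alpha\neq0$, apply \eqref{ward} at $\omega_0$ with
$P=y^{\alpha-\evec_u}\varPi(z_1)$ and multiply by~$Q_m^{-1}$. By the second line
of~\eqref{high},
\[
 \calL(y^\alpha)=-\calL(N_uy^{\alpha-\evec_u})-\calL(D_uy^{\alpha-\evec_u})+O(\eta).
\]
Expand $\zeta_e$ by~\eqref{zeta}, and $z_v^{-1}=(1+y_v)^{-1}$, as geometric sums of
$J_1$ terms with exact remainders. The operator $(1+\lambda'A)^{-1}$ is $f_e^{-1}$
or $(z_jz_k)^{-1}f_e^{-1}$, so it and $z_v^{-1}$ move a state by distance less
than~$3$. By the first line of~\eqref{high}, the remainders and all the terms of
degree at least $J_1$ contribute $O(\varGamma C^{J_1}\eta)$. Since
$\varGamma C^{J_1}\eta\,t^{-J_1}=O(K^{-2K})$, we have
\[
 \norm{\mu-\mu_0-\calN\mu-\calD\mu}=O(K^{-2K}).
\]

By~\eqref{opbounds}, the operator $(1-\calN)^{-1}\calD$ has norm
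$O(K\varGamma^2\eps)\leq K^{-50}$. It follows that $\norm\mu\leq2$. Iterating and
using~\eqref{recursion}, we obtain
\[
 \Bigl\|\mu-\sum_{j=0}^{K+1}\mu_j\Bigr\|=O(K^{-2K}).
\]
Finally, \eqref{Fdef} and~\eqref{high} give
\[
 \frac{Z'(m)}{Z(m)}=\sum_v\frac{\calL(z_v+z_v^{-1}-2)}{\calL(1)}
 =\sum_v\sum_{\ell=2}^{J_1-1}(-1)^\ell\mu(\ell\evec_v)+O(n\eta),
\]
and the lemma follows from~\eqref{deriv}.
\end{proof}

\subsection{The two endpoints}\label{s:ends}

Put $T(m):=\sum_{k=0}^KT_k(m)$. Integrating Lemma~\ref{compare} over $[m_0,m_1]$
shows that $\log Z-T$ changes by $O(e^{7K}K^{-2K})=O(e^{-K})$ on this interval.

At $m_1$, equation~\eqref{start} together with $\varPi(1)=1$ and
$\norm\varPi_1\leq2^{J_1}$ gives
\[
 \log Z(m_1)=-\tfrac n2\log(4\pi m_1)+O(e^{-K}).
\]
Also $T_0(m_1)=-\frac n2\log(4\pi m_1)+O(n^2/m_1)$. Integrating \eqref{Tderiv} over
$[m_1,\infty)$, where $\eps_m\leq n/m$, gives
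$\sum_{k=1}^K\abs{T_k(m_1)}=O(e^{-K})$. Therefore
\[
 \log Z(m_0)=T(m_0)+O(e^{-K})=T(0)+O(e^{-K}),
\]
the last step because $T'(m)=O(n)$ by~\eqref{Tderiv}.

Now take $m=m_0$. Split the event counted by $F(\emptyset,\avec)$ according to
whether all $2n$ Poisson variables vanish. The part in which they do not is at most
the expectation of their sum on that event. Thus
\[
 0\leq F(\emptyset,\avec)-e^{-2mn}\Prob(\D=\avec)
 \leq m\sum_v(z_v+z_v^{-1})F(\emptyset,\avec).
\]
By~\eqref{Lone}, the right side is $O(m_0n)Z(m_0)$ when
$\norm{\avec-\dvec}_1\leq2J_1$. The polynomial $\varPi-\frac12$ is odd, and
$\Prob(\D=\avec)=0$ when $\avec$ has odd sum. Hence
\[
 Z(m_0)=\tfrac12e^{-2m_0n}\Prob(\D=\dvec)+O(2^{J_1}m_0n)\,Z(m_0).
\]
This gives $\Prob(\D=\dvec)=2\exp\bigl(T(0)+O(e^{-K})\bigr)$, which
is~\eqref{mainformula}. \qed

\section{Bipartite graphs}\label{s:bip}

Let $G$ be connected and bipartite, and suppose $\dvec$ has the same sum on both
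sides. One degree constraint is then redundant. We delete the last coordinate of
$\deltavec$ and of every $\bvec_e$ in the definitions of $Q$, $\eps$, $\varGamma$
and~$T_k$, so that $Q$ is a nonsingular matrix of order $n-1$.

\begin{thm}\label{bipthm}
With these definitions, let $K$ be a sufficiently large integer such that
$K\geq\max\{\log n,\varGamma\}$, $w\geq K^{61}$ and $\eps\leq K^{-61}$. Then
\[
 \Prob(\D=\dvec)=\frac1{(2\pi)^{(n-1)/2}\abs Q^{1/2}}
 \exp\biggl(\,\sum_{k=1}^KT_k+O(e^{-K})\biggr).
\]
\end{thm}
\begin{proof}
Choose $n'\equiv1\pmod4$ with $n\leq n'\leq n+3$. Let $G'$ be a complete graph on
$n'$ vertices that shares only the vertex $n$ with~$G$. Give it edge probabilities
$\frac12$ and target degrees $\frac12(n'-1)$, and add the two targets at vertex~$n$.
The degree of $n$ in a subgraph of $G$ is determined by the other degrees. So the
probability for $G\cup G'$ is the product of the probabilities for $G$ and~$G'$.

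For $j<n$ put $\theta'_j:=\theta_j\mp\theta_n$, with the upper sign if $j$ is on the
same side of $G$ as~$n$, and put $\theta'_n:=0$. This change of variables is
unimodular. It leaves $\theta_j+\theta_k$ unchanged for $jk\in G$, and also
$\deltavec\trans\thetavec$. It splits the Gaussian vector for $G\cup G'$ into
independent vectors for $G$ and~$G'$. Consequently the determinants multiply and the
$T_k$ add, while $\varGamma$ and $\eps$ for $G\cup G'$ are at most the sums of their
values for $G$ and~$G'$.

Theorem~\ref{paramthm}(b), with $\gamma=\frac12$, shows that $G'$ has
$\varGamma\leq3K$ and $\eps\leq2K^{-61}$. Every cut of $G'$ or $G\cup G'$ has
variance at least~$w$. So Theorem~\ref{mainthm} applies to both graphs with $4K$ in
place of~$K$. Divide the two formulas. The terms with $K<k\leq4K$ sum to $O(e^{-K})$
by the bound on~$T_k$.
\end{proof}

\appendix
\section{Cuts and flows}\label{s:app}

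\begin{lemma}\label{merge}
Suppose $\log n\leq K$ and $w\geq K^{60}$. Let $\calP$ be a partition of $[n]$ into
$N\geq2$ parts, and let $G/\calP$ be the loopless multigraph obtained by contracting
the parts. There is a coarser partition $\calP'$, with at most $\frac34N$ parts, that
has the following property. Delete from $G/\calP$ any set of edges whose variance at
each vertex is at most $K^{35}$. Then any two parts of $\calP$ inside the same part
of $\calP'$ are still joined by a path of length~$O(K^2)$.
\end{lemma}
\begin{proof}
At each vertex of $G/\calP$ select incident edges with total variance in $[w,w+1]$.
Let $H$ consist of all the selected edges. The edges of $H$ inside any vertex set $A$
have variance at most $(w+1)\abs A$.

Put $h:=w/(6K)$, and start with all $N$ vertices in one group. Whenever a group $U$
has a subset $A$ with $\abs A\leq\frac12\abs U$ such that the edges of $H$ between $A$
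and $U\setminus A$ have variance less than $h\abs A$, split $U$ into these two sets.
A vertex lies on the smaller side of at most $\log_2N$ splits. So the edges of $H$
between the final groups have variance at most $hN\log_2N\leq\frac14wN$. A singleton
group meets such edges of variance at least $w$, so there are at most $\frac12N$
singletons and at most $\frac34N$ groups. These groups define~$\calP'$.

Now make the deletions, and let $A_r$ be a ball of radius $r$ in what remains of $H$
inside a group~$U$. Let $V_r$ be the variance of the edges of $H$ inside~$A_r$. While
$\abs{A_r}\leq\frac12\abs U$, we have
\[
 V_{r+1}\geq V_r+(h-K^{35})\abs{A_r}\geq\Bigl(1+\frac1{13K}\Bigr)V_r .
\]
Since $V_1\geq1$ and $V_r\leq n^2$, the ball contains more than half of $U$ for some
$r=O(K^2)$. Any two such balls meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paramthm}]
Fix $u$ and put $\fvec:=Q^{-1}\evec_u$. For $e=jk$ put $g_e:=\abs{f_j+f_k}$. The sum in
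the definition of $\varGamma$ is $\varGamma_u:=\sum_e\varLambda_eg_e$. For $t>0$, let
$x^t_j$ be the sign of $f_j$ if $\abs{f_j}>t$, and zero otherwise. Then
$\int_0^\infty\abs{x_j^t+x_k^t}\,dt=g_e$. Call $e$ \textit{active} at $t$ if
$x^t_j+x^t_k\neq0$.

(a) Let $t<\norm\fvec_\infty$. If some coordinate of $\xvec^t$ is zero, the active
edges contain a cut. Otherwise their deletion leaves a bipartite graph. So they have
variance at least $w^*$, and integration over $t$ gives
$w^*\norm\fvec_\infty\leq\varGamma_u$.

(b) We have $\varGamma_u\leq\sum_js_j\abs{f_j}\leq\norm{Q^{-1}S}_\infty$ and
$Q^{-1}S=\int_0^\infty\exp(-tS^{-1}Q)\,dt$. Since $S^{-1}Q-I$ is stochastic, the
integrand has $\infty$-norm at most~$1$. Its norm with respect to the inner product
defined by $S$ is at most $e^{-\gamma t}$. As $s_j\geq1$ and $\sum_js_j\leq n^2$, its
$\infty$-norm is also at most $ne^{-\gamma t}$. Hence
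$\norm{Q^{-1}S}_\infty\leq\varGamma_0$. This bounds both $\varGamma$ and
$Q^{-1}\deltavec=(Q^{-1}S)S^{-1}\deltavec$, noting that $\gamma\leq1$. Finally,
$(Q^{-1})_{jj}\leq1/(\gamma s_j)\leq1/(\gamma w)$.

(c) If $e=jk$ is active at $t$, then $x_j^t+x_k^t$ has the sign of $f_j+f_k$. Therefore
\begin{equation}\label{flux}
 \sum_{e\text{ active at }t}\varLambda_eg_e\leq(\xvec^t)\trans Q\fvec=x^t_u\leq1 .
\end{equation}
In particular $g_e\leq1/\varLambda_e$ for all~$e$. Let
$\bar g_j:=s_j^{-1}\sum_{e\ni j}\varLambda_eg_e$, so that
$\sum_js_j\bar g_j=2\varGamma_u$. The edges that have an end $j$ with
$g_e\leq\frac14\bar g_j$ contribute at most $\frac12\varGamma_u$ to~$\varGamma_u$. Those
with $g_e\leq1/(n^2\max_{e'}\varLambda_{e'})$ contribute at most~$1$. The others fall
into $O(\log n)$ classes of the form $r\leq g_e<2r$. It suffices to show that each
class contributes $O(1/\tau)$.

For an edge in such a class, let $j$ be an end with the larger value of~$\abs{f_j}$.
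The edge is active throughout $(\abs{f_j}-\frac12r,\abs{f_j})$. Since $\bar g_j<8r$, at
least half of the variance at $j$ is carried by edges $e'$ with $g_{e'}\leq16r$. So
there are at least $\tau n/(2C_0)$ vertices $k$ with
$\bigl|\abs{f_k}-\abs{f_j}\bigr|\leq16r$. Consequently, at most $2C_0/\tau$ of the
values $\abs{f_j}$ arising from the class can be pairwise more than $32r$ apart. It
follows that there are $O(1/\tau)$ values of $t$ such that each edge of the class is
active at one of them. Now apply~\eqref{flux}.
\end{proof}

\end{document}
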